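# Closed-Form Quantum Dynamics of Orbital Josephson Oscillations in the Second Bloch Band

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate prepared in one of the two minima of the second Bloch band of a square lattice oscillates between them through orbital changing collisions. We solve the quantum two-mode model of this oscillation for large atom number $N$, at every interaction ratio inside the oscillatory regime. The population imbalance is obtained in closed form, with a proven error bound that stays small for $N/(\ln N)^{O(1)}$ periods. The solution includes initial atoms in the second minimum and a small energy splitting. It replaces the fitted law $\nu_{\rm osc}\propto N^{0.8896}$ by an explicit formula, which depends on the parity of $N$. It also yields the damping: the amplitude falls after about $\ln N$ periods, develops a $t^{-1/2}$ tail, and never relaxes to zero.

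---

Bosons in higher bands of optical lattices can condense in several degenerate minima [1], between which collisions transfer pairs of atoms [2,3]. Vargas *et al.* [4] observed the resulting population oscillation between the points $X_\pm$ of a square lattice. They compared it with classical-field simulations and with a quantum two-mode model. The latter was diagonalized for $N\le5000$ and extrapolated to $N=24000$ with a fitted power law.

The initial state sits on an unstable fixed point, a situation studied in several other settings. Periods of order $\ln N$ are known from truncated Wigner theory, which gives approximately Gaussian damping [5], and from torus quantization [6]. Numerical work shows that quantum oscillations outlast classical ones [7,8]. For the equivalent asymmetric top, Ma *et al.* [7] identified a finite separatrix period and two symmetry branches, and combined numerical periods with classical weights. Quantization rules at a hyperbolic point are established [9], also for collective spins [10,11], and Ref. [10] treats matrix elements as well. On the dynamical side, Paul's reconstruction theorem [12] controls of order $\ln N/\ln\ln N$ returns, which ends before the damping time found below. Lablée [13] obtained revivals in the autocorrelation of specially prepared wave packets. Related analytic results exist for pump depletion in three-wave mixing [14].

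In this work, we determine the measured observable itself, for the initial state of Ref. [4], over an almost linear number of periods. Our quantization rule is of the known type [9–11]. To our knowledge, the new results are the complete time dependence with its error bound, and the frequency, damping and persistence laws proved from it. All proofs are given in the Supplemental Material.

We use the Hamiltonian of Refs. [2,4], with a splitting $\Delta$ between the minima:

$$
\begin{aligned}
H={}&\tfrac{g_0}{2}\big[\hat n_+(\hat n_+-1)+\hat n_-(\hat n_--1)\big]+\Delta\,\hat n_-\\
&+\tfrac{g_1}{2}\big[4\hat n_+\hat n_-+\hat a_+^{\dagger2}\hat a_-^2+\hat a_-^{\dagger2}\hat a_+^2\big].
\end{aligned}\tag{1}
$$

The oscillatory regime is $0<g_2<2/3$, where $g_2=1-g_1/g_0$ and $g_0>0$. We fix $\phi\in(0,\pi)$ by $\cos\phi=g_0/g_1-2$, put $M=N+1$, and define

$$
\hbar\lambda=Mg_1\sin\phi=Mg_0\sqrt{g_2(2-3g_2)},\qquad D=\frac{\Delta}{g_1\sin\phi},\qquad L=\ln(M\sin\phi).\tag{2}
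$$

Initially $n_0$ atoms occupy $X_-$ and $N-n_0$ occupy $X_+$. Ref. [4] considers $n_0=D=0$. We seek $z(t)=\langle\hat n_--\hat n_+\rangle/N$.

Let $\kappa=1/4$ for even $n_0$ and $\kappa=3/4$ for odd $n_0$. Define $\tilde\kappa$ in the same way from $N-n_0$. With $\delta_\kappa(\varepsilon)=\varepsilon L/2-\arg\Gamma(\kappa+i\varepsilon/2)$, taken continuous and zero at $\varepsilon=0$, we define levels $\varepsilon_m$ by

$$
\Theta(\varepsilon_m)=\pi m,\qquad 
\Theta(\varepsilon)=\delta_\kappa(\varepsilon)+\delta_{\tilde\kappa}(\varepsilon-D)-\tfrac{M\phi}{2}+\tfrac{\pi}{2}(\kappa+\tilde\kappa).\tag{3}
$$

The derivative of $\Theta$ involves the digamma function $\psi$:

$$
\Lambda(\varepsilon)=\Theta'(\varepsilon)=L-\tfrac12\,\mathrm{Re}\Big[\psi\big(\kappa+\tfrac{i\varepsilon}{2}\big)+\psi\big(\tilde\kappa+\tfrac{i(\varepsilon-D)}{2}\big)\Big].\tag{4}
$$

The initial state enters through

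$$
W(\varepsilon)=\frac{(2\sin\phi)^{2\kappa}}{4\pi\Gamma(2\kappa)}\,e^{(\phi-\pi/2)\varepsilon}\,\big|\Gamma(\kappa+\tfrac{i\varepsilon}{2})\big|^2,\qquad f(\varepsilon)=\sqrt{W(\varepsilon)}\;p_{\lfloor n_0/2\rfloor}(\varepsilon/2).\tag{5}
$$

Here $p_k$ are the orthonormal Meixner–Pollaczek polynomials [15], with $p_0=1$.

Our main result is the following. *There are an absolute constant $K$ and a constant $B=B(\phi)$ with this property. Put $R=B(n_0+|D|+\ln N)$, and let $N$ be large with $R^K\le N$. Then for all $t$,*

$$
z(t)=-1+\sum_{m>m'}A_{mm'}\big[1-\cos(\omega_{mm'}\lambda t)\big]+O\!\Big((1+\lambda|t|)\frac{R^K}{N}\Big),\tag{6}
$$

$$
A_{mm'}=\frac{2\pi^2f(\varepsilon_m)f(\varepsilon_{m'})}{\Lambda(\varepsilon_m)\Lambda(\varepsilon_{m'})}\;\frac{\sin[\delta_\kappa(\varepsilon_m)-\delta_\kappa(\varepsilon_{m'})]}{\sinh(\pi\omega_{mm'}/2)},\qquad \omega_{mm'}=\varepsilon_m-\varepsilon_{m'}.\tag{7}
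$$

*The sum runs over levels with $|\varepsilon|\le R$. Each $\omega_{mm'}$ and $A_{mm'}$ differs from the exact transition frequency and amplitude by $O(R^K/N)$. The implied constants depend only on $\phi$.*

Both $n_0$ and $|D|$ may grow as a small power of $N$, and thermal mixtures of such initial states follow by averaging. As a check, take $N=4$, $g_0=2g_1$ and $n_0=D=0$. The exact levels are $0$ and $\pm2\sqrt3/5=\pm0.693$, while Eq. (3) gives $0$ and $\pm0.691$.

We first extract the oscillation frequency. For $n_0=0$ and fixed $D$, the transition of largest amplitude has

$$
\nu_{\rm osc}=\frac{(N+1)\,g_0\sqrt{g_2(2-3g_2)}}{2\hbar\,\big[\Lambda(\varepsilon_*)+O(1/\ln N)\big]},\qquad \mathrm{Im}\,\psi\big(\tfrac14+\tfrac{i\varepsilon_*}{2}\big)=\phi-\frac\pi2 .\tag{8}
$$

The root $\varepsilon_*$ is unique, satisfies $|\varepsilon_*|<1/2$, and vanishes at $g_0=2g_1$. This gives the dependence on the interaction ratio without a fit. For $D=0$, the function $\Lambda$ is largest at $\varepsilon=0$, where

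$$
\Lambda_0=\ln(8M\sin\phi)+\gamma+\frac{\pi}{2}\chi,\qquad \chi=\frac{(-1)^{n_0}+(-1)^{N-n_0}}{2},\tag{9}
$$

and $\gamma$ is Euler's constant.

To illustrate Eq. (8), we set $g_0=2g_1$ and $D=0$ and drop the remainder.

- The local exponent of $\nu_{\rm osc}(N)$ is approximately $1-1/\Lambda_0$. For even $N$ it rises from about $0.86$ at $N=20$ to $0.90$ at $N=500$, bracketing the value $0.8896$ fitted over that range in Ref. [4]. It tends to $1$.
- Between $N=5000$ and $24000$ the frequency grows by a factor $4.27$, whereas the power law gives $4.04$.
- Adding one atom to $N=24000$ lowers $\Lambda_0$ from $14.31$ to $12.74$, which raises the frequency by $12\%$.

This parity effect requires $|\Delta|\lesssim g_1$. For large $|D|$, Eq. (4) shows that it disappears and that $\Lambda$ decreases as $-\frac12\ln|D|$.

Next, we turn to the damping, for $D=0$ and fixed $n_0$. With $\tau=\lambda t$, the complex amplitude of the oscillation over one period is

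$$
\mathcal A(\tau)=-\frac1{\Lambda_0}\int_{\tau-\Lambda_0}^{\tau+\Lambda_0}z(\tau'/\lambda)\,e^{-i\pi\tau'/\Lambda_0}\,d\tau' .
$$

Put $\sigma=\pi\tau/\Lambda_0^2$ and $d(\varepsilon)=\Lambda_0-\Lambda(\varepsilon)$. For $0\le\sigma\le L$,

$$
\mathcal A=\frac4\pi F(\sigma)+O\Big(\frac{\sigma+\ln L}{L}\Big),\qquad F(\sigma)=\int f(\varepsilon)^2e^{i\sigma d(\varepsilon)}\,d\varepsilon .\tag{10}
$$

The envelope $F$ depends on $N$ only through its parity, so damping sets in after a number of periods proportional to $\ln N$. For large $\sigma$,

$$
F(\sigma)=f(0)^2\,e^{i\pi/4}\sqrt{\frac{2\pi}{[14\zeta(3)+\chi\pi^3/2]\,\sigma}}+O(\sigma^{-1}).\tag{11}
$$

For $n_0=0$ this tail dominates the error in Eq. (10) when $1\ll\sigma\ll L^{2/3}$.

For comparison, take $g_0=2g_1$ and insert classical ingredients into the same integral. The logarithmic classical period [7] replaces $d$ by $\ln|\varepsilon|$ plus a constant. Vacuum Wigner noise makes $\varepsilon$ a product of two independent Gaussians. This gives $|F|=1/\cosh(\pi\sigma/2)$, which decays exponentially. The algebraic tail thus comes from the smooth maximum of the quantum period.

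Finally, we consider infinitely long times. For $n_0=D=0$, the time-averaged variance of the exact imbalance obeys

$$
\overline{(z-\bar z)^2}\;\ge\;\frac{8}{\pi\Lambda_0}\Big[\int W^2d\varepsilon-o(1)\Big].\tag{12}
$$

At $g_0=2g_1$ the integral equals $1/2$. The leading term then corresponds to a root-mean-square imbalance of $0.3$ at $N=24000$. At fixed $N$, dephasing within the two-mode model cannot extinguish the signal.

In summary, we have obtained the frequency, waveform and damping of orbital Josephson oscillations in the quantum two-mode model, with controlled errors. The results concern the closed system of Eq. (1). Band relaxation, atom loss and motion along the lattice tubes, all present in Ref. [4], are not included. We have not optimized the constants, so the numbers quoted at finite $N$ are evaluations of asymptotic formulas rather than certified bounds.

## Supplemental Material

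### The eigenvalue problem in Fock space

Let $n=n_-$, which keeps the parity of $n_0$. Define

$$
\mu=n+\tfrac12,\qquad\tilde\mu=M-\mu,\qquad b_n=\frac{\mu\tilde\mu}{M},\qquad h_n=\frac{\sqrt{(n+1)(n+2)(N-n)(N-n-1)}}{M}.
$$

Up to an additive constant, $H/\hbar\lambda$ is the tridiagonal matrix

$$
(\mathsf Hv)_n=\frac{h_nv_{n+2}+h_{n-2}v_{n-2}}{2\sin\phi}+\Big(\frac{D\mu}{M}-b_n\cot\phi\Big)v_n .
$$

Put $y=1/\mu$, $\tilde y=1/\tilde\mu$ and $\tilde\varepsilon=\varepsilon-D$, so that $1/b_n=y+\tilde y$. Dividing $\mathsf Hv=\varepsilon v$ by $b_n$ gives

$$
\alpha(y,-\tilde y)\,v_{n+2}+\alpha(-y,\tilde y)\,v_{n-2}=2\big[\cos\phi+(\varepsilon y+\tilde\varepsilon\tilde y)\sin\phi\big]v_n,\tag{S1}
$$

where $\alpha(y,\tilde y)^2=(1+\frac y2)(1+\frac{3y}2)(1+\frac{\tilde y}2)(1+\frac{3\tilde y}2)$. The reflection $n\to N-n$ exchanges quantities with and without a tilde.

Below, $C$ and $c$ are positive constants depending only on $\phi$. The symbol $\simeq$ means equality up to $O(R^j/N)$ for some absolute exponent $j$. At the end, $K$ is chosen above all these exponents, so every such error is small. In particular, $L/2\le\Lambda\le L+5$ for $|\varepsilon|\le2R$.

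Only a window of energies matters. The entries in row $n$ of $\mathsf H$ are at most $C(n+2)$, so

$$
\|\mathsf H^q|n_0\rangle\|\le[C(n_0+2q+2)]^q .
$$

Take $q=\lceil\ln N\rceil$ and $B\ge2$ large enough. The component of $|n_0\rangle$ with $|\mathsf H|>R-1$ then has norm at most $1/N$. Discarding it changes $z$ by $O(1/N)$ at all times.

Let $v_n(\varepsilon)$ be the solution of Eq. (S1) that starts with the value $\sqrt{W(\varepsilon)}$ at the lowest site. Let $v_n^\infty$ be the same solution for $\tilde y=0$. With $k=\lfloor n/2\rfloor$ and $\mu=2(k+\kappa)$, the latter obeys the Meixner–Pollaczek recurrence

$$
\sqrt{(k+1)(k+2\kappa)}\,p_{k+1}+\sqrt{k(k+2\kappa-1)}\,p_{k-1}=2\big[x\sin\phi+(k+\kappa)\cos\phi\big]p_k
$$

at $x=\varepsilon/2$. Hence $v_n^\infty=\sqrt W\,p_k$.

The polynomials $P_k=\sqrt{(2\kappa)_k/k!}\;p_k$ have the generating function $(1-se^{i\phi})^{-\kappa+ix}(1-se^{-i\phi})^{-\kappa-ix}$ [15]. For fixed real $x$, Darboux's method gives

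$$
P_k=2\,\mathrm{Re}\,\frac{e^{ik\phi}k^{\kappa-1-ix}(1-e^{-2i\phi})^{-\kappa-ix}}{\Gamma(\kappa-ix)}+o(k^{\kappa-1}).
$$

Equivalently,

$$
v_n^\infty=\sqrt{\frac{2}{\pi\mu}}\,[\cos\theta_n^\infty+o(1)],\qquad\theta_n^\infty=\frac{\mu\phi-\kappa\pi}{2}-\delta_\kappa(\varepsilon)-\frac\varepsilon2\ln\frac\mu M .\tag{S2}
$$

Note that $\theta_n^\infty$ does not depend on $M$.

### Uniform form of the solutions

We continue $\sqrt W$ and $\delta_\kappa$ analytically to the rectangle

$$
\Omega=\{|\mathrm{Re}\,\varepsilon|\le2R+1,\ |\mathrm{Im}\,\varepsilon|\le1/L\}.
$$

Let $n_1$ be the first site with $n\ge R^2$, and put $\theta_n=\theta_n^\infty+\frac{\tilde\varepsilon}2\ln(\tilde\mu/M)$. We show that, for $\varepsilon\in\Omega$ with $|\mathrm{Re}\,\varepsilon|\le2R$,

$$
v_n\simeq v_n^\infty=O(\sqrt L)\qquad(n\le n_1+2),\tag{S3}
$$

$$
\sqrt{\pi b_n/2}\;v_n\simeq\cos\theta_n+O(R^2/\mu)\qquad(n_1\le n\le N/2+4).\tag{S4}
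$$

*Variation of constants.* We use a discrete Levinson argument [16] with the trial functions $e_n^\pm=b_n^{-1/2}e^{\pm i\theta_n}$. For $s=\pm1$,

$$
\frac{e^\pm_{n+2s}}{e^\pm_n}=e^{\pm is\phi}(1+2sy)^{-(1\pm i\varepsilon)/2}(1-2s\tilde y)^{-(1\mp i\tilde\varepsilon)/2}.
$$

Multiplied by $\alpha(sy,-s\tilde y)$, this equals $e^{\pm is\phi}[1\mp is(\varepsilon y+\tilde\varepsilon\tilde y)]$ to first order in $(y,\tilde y)$. Summing over $s$ reproduces the right side of Eq. (S1). Thus $e_n^\pm$ leaves a residual $r_\pm(y,\tilde y)e^\pm_n$, where $r_\pm$ vanishes to second order at the origin.

Define a two-component vector $c_n$ by $v_j=c_n^+e_j^++c_n^-e_j^-$ for $j=n,n+2$. Then $c_n=(1+G_n)c_{n-2}$, where

$$
G_n=S_n^{-1}E\,S_n,\qquad E=\frac{-1}{\alpha(y,-\tilde y)}\begin{pmatrix}1&1\\q_+&q_-\end{pmatrix}^{-1}\begin{pmatrix}0&0\\r_+&r_-\end{pmatrix},
$$

$S_n=\mathrm{diag}(e^{i\theta_n},e^{-i\theta_n})$, and $q_\pm=e^\pm_{n+2}/e^\pm_n$.

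Since $q_+-q_-=2i\sin\phi$ at the origin, $E(y,\tilde y)$ is analytic and bounded for complex $|y|,|\tilde y|\le c/R$. It also vanishes to second order. For $y\le R^{-2}$ and $\tilde y\le2y$, Cauchy's estimates therefore give

$$
\|E\|\le CR^2y^2,\qquad\|E(y,\tilde y)-E(y,0)\|\le CR^2y\tilde y .\tag{S5}
$$

On $\Omega$ we also have $|e^{\pm2i\theta_n}|\le C\mu^{1/L}$, which is bounded for $\mu\le M$. The same statements hold for the problem with $\tilde y=0$, where $b_n=\mu$ and $\theta_n=\theta_n^\infty$.

*The limit problem.* By Eq. (S5), $\sum_{j>n}\|G_j^\infty\|\le CR^2/\mu$ for $n_1\le n\le N$. Hence $c_n^\infty$ converges uniformly on $\Omega$ to an analytic limit. By Eq. (S2) this limit is $(2\pi)^{-1/2}(1,1)$ on the real axis, and therefore throughout $\Omega$. Propagating backwards gives

$$
c_n^\infty=(2\pi)^{-1/2}(1,1)+O(R^2/\mu).\tag{S6}
$$

For $|\mathrm{Im}\,\varepsilon|=1/L$, the Christoffel–Darboux identity and Eq. (S6) give

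$$
\sum_{n\le n_1}|v_n^\infty|^2=\frac{h^\infty_{n_1}\,\mathrm{Im}\big(v^\infty_{n_1+2}\overline{v^\infty_{n_1}}\big)}{2\sin\phi\;\mathrm{Im}\,\varepsilon}\le CL .
$$

The zeros of $p_k$ are real, so $|p_k|$ increases with $|\mathrm{Im}\,\varepsilon|$. Moreover, $|W|$ changes by a bounded factor across the strip. Thus $v_n^\infty=O(\sqrt L)$ on all of $\Omega$ for $n\le n_1+2$.

*The first sites.* For $n\le n_1+2$, the ratio $v_n/\sqrt W$ is the characteristic polynomial of the leading $k\times k$ block of $\mathsf H$, divided by the product of the first $k$ off-diagonal entries. Here $k\le R^2$.

This block differs from its $N=\infty$ version by $O(R^4/N)$ in norm. By Weyl's inequality, so do its ordered eigenvalues. Each off-diagonal entry changes by a factor $1+O(R^2/N)$.

Choose a rectangle with horizontal sides $\mathrm{Im}\,\varepsilon=\pm1/L$. Place its vertical sides in $2R\le|\mathrm{Re}\,\varepsilon|\le2R+1$, at distance at least $c/R^2$ from the $k$ zeros of $v_n^\infty$. On its boundary, comparing factor by factor gives $v_n/v_n^\infty=1+O(R^8/N)$. The maximum principle applied to $v_n-v_n^\infty$ proves Eq. (S3).

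*Propagation to the middle.* Equation (S3) implies $c_{n_1}\simeq c_{n_1}^\infty$. Equation (S5) and $\theta_n-\theta_n^\infty=O(R\mu/N)$ give

$$
\|G_n-G_n^\infty\|\le\frac{CR^3}{N\mu}\qquad(n\le N/2+4).
$$

The sum of these differences is $O(R^3L/N)$, and all partial products of the matrices $1+G_n$ and $1+G_n^\infty$ are bounded. Hence $c_n\simeq c_n^\infty$. Together with Eq. (S6), this proves Eq. (S4).

### Energy levels and matrix elements

Let $\tilde v_n$ be the reflected solution, which starts at the highest site. Its phase satisfies $\theta_n+\tilde\theta_n=-\Theta$ identically. The Wronskian

$$
Y(\varepsilon)=h_n(v_{n+2}\tilde v_n-v_n\tilde v_{n+2})
$$

is independent of $n$ and vanishes exactly at the eigenvalues of $\mathsf H$.

We evaluate it at $n\approx N/2$. There $\theta_{n+2}\simeq\theta_n+\phi$, $\tilde\theta_{n+2}\simeq\tilde\theta_n-\phi$ and $h_n/\sqrt{b_nb_{n+2}}\simeq1$. For $|\mathrm{Re}\,\varepsilon|\le R+2$ in the strip, Eq. (S4) gives

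$$
Y\simeq\tfrac2\pi\sin\phi\,\sin\Theta .
$$

Cauchy's estimate on discs of radius $1/L$ then gives $Y'\simeq\frac2\pi\sin\phi\;\Lambda\cos\Theta$ on $[-R-1,R+1]$.

Zeros of $Y$ can occur only near the points $\varepsilon_m$. Near each of them $Y$ is monotonic and changes sign. The exact eigenvalues in the window therefore correspond one to one to the $\varepsilon_m$, and agree with them in the sense of $\simeq$.

At an eigenvalue, $\tilde v=\rho v$ for a real constant $\rho$. We have $\cos\tilde\theta_n\simeq(-1)^m\cos\theta_n$, and $|\cos\theta_n|\ge c$ at one of two adjacent central sites. Hence $\rho\simeq(-1)^m$. Adding the Christoffel–Darboux identities for the two halves gives $Y'=2\rho\sin\phi\,\|v\|^2$, so $\|v\|^2\simeq\Lambda/\pi$.

Write $\Lambda_m=\Lambda(\varepsilon_m)$. The normalized eigenvector $U^m$ then obeys

$$
U^m_{n_0}\simeq\sqrt{\pi/\Lambda_m}\,f(\varepsilon_m),\qquad\sqrt{\Lambda_mb_n/2}\;U_n^m\simeq\cos\theta_n(\varepsilon_m)+O(R^2/b_n).\tag{S7}
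$$

The second relation holds for $n_1\le n\le N-n_1$. In the first, we used Eq. (S3) and Cauchy's estimate to bound $f'$.

Now let $Z=(2n-N)/N$. Taking a matrix element of $[\mathsf H,Z]$ between two eigenvectors gives, with $\omega=\omega_{mm'}$,

$$
\omega Z_{mm'}\simeq\frac{2}{N\sin\phi}\sum_nh_n\big(U^m_nU^{m'}_{n+2}-U^m_{n+2}U^{m'}_n\big).
$$

Sites within $n_1+2$ of either end contribute $O(R^2/N)$, because $h_n=O(R^2)$ there and the vectors are normalized. Elsewhere we insert Eq. (S7), using

$$
\theta_{n+2}-\theta_n=\phi+O(R/b_n),\qquad \frac{h_n}{\sqrt{b_nb_{n+2}}}=1+O(1/b_n).
$$

The errors are negligible because $\sum_n1/b_n=O(L)$. Each summand becomes

$$
\frac{2\sin\phi}{\sqrt{\Lambda_m\Lambda_{m'}}}\,\sin[\theta_n(\varepsilon_m)-\theta_n(\varepsilon_{m'})].
$$

The phase difference equals $-\omega s_n-\eta$, where

$$
s_n=\tfrac12\ln(\mu/\tilde\mu),\qquad\eta=\delta_\kappa(\varepsilon_m)-\delta_\kappa(\varepsilon_{m'}).
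$$

The values $\tanh s_n$ are equally spaced with step $4/M$, and $\sin(\omega s_n+\eta)$ has total variation $O(RL)$. The sum is therefore a Riemann sum, and

$$
\omega Z_{mm'}\simeq\frac{-1}{\sqrt{\Lambda_m\Lambda_{m'}}}\int_{-\infty}^{\infty}\frac{\sin(\omega s+\eta)}{\cosh^2s}\,ds=\frac{-\pi\omega\sin\eta}{\sqrt{\Lambda_m\Lambda_{m'}}\,\sinh(\pi\omega/2)} .
$$

Since $\omega\ge\pi/(L+5)$, we may divide by $\omega$. This shows that the exact amplitude $-2U^m_{n_0}U^{m'}_{n_0}Z_{mm'}$ is $\simeq A_{mm'}$.

Diagonal elements cancel in $z(t)-z(0)$, and $z(0)\simeq-1$. The window contains $O(R^4)$ pairs of levels. Each contributes an amplitude error $O(R^j/N)$ and a phase error $O(|\tau|R^j/N)$. Summing these proves Eqs. (6) and (7).

### The dominant oscillation frequency

From here on, $n_0$ and $D$ are fixed and constants may depend on them. By Stirling's formula, $f$ and its derivatives decay exponentially.

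Put $l=m-m'$. The mean value theorem gives $\omega_{mm'}=\pi l/\Lambda(\xi)$ for some $\xi$ between the two levels. Since $\sinh u\ge u$,

$$
|A_{mm'}|\le\frac{4\Lambda(\xi)\,|f(\varepsilon_m)f(\varepsilon_{m'})|}{l\,\Lambda_m\Lambda_{m'}}\le\frac{C\,|f(\varepsilon_m)f(\varepsilon_{m'})|}{lL}.\tag{S8}
$$

Let $n_0=0$. For $l=1$ and bounded midpoint $\bar\varepsilon$ of the two levels, we have $\eta=\pi/2+O(1/L)$, and so

$$
A_{m,m-1}=\frac{4W(\bar\varepsilon)}{\Lambda(\bar\varepsilon)}\,[1+O(L^{-2})].\tag{S9}
$$

By Eq. (S8), transitions with $l\ge2$, or involving large $|\varepsilon|$, are weaker than the strongest of these.

It remains to locate the maximum of $W$. We have $(\ln W)'=\phi-\pi/2-u(\varepsilon/2)$, with the odd function

$$
u(x)=\mathrm{Im}\,\psi(\tfrac14+ix)=\sum_{k\ge0}\frac{x}{(k+\frac14)^2+x^2}.
$$

Termwise, $u'>0$ on $[0,\frac14]$. For $x\ge\frac14$, the duplication formula for $\psi$ gives

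$$
u=\frac\pi2\tanh2\pi x+\frac12\sum_{j\ge0}\frac{(-1)^jx}{(\frac14+\frac j2)^2+x^2}\ \ge\ \frac\pi2-\pi e^{-4\pi x}+\frac1{80x^3}\ >\ \frac\pi2 .
$$

Here the alternating sum was bounded below by its first two terms, and $x^3e^{-4\pi x}<10^{-3}$. Thus $W$ has a single critical point $\varepsilon_*$. It is a nondegenerate maximum with $|\varepsilon_*|<\frac12$.

The midpoints are spaced by $O(1/L)$, and $(\ln\Lambda)'=O(1/L)$. The maximum of Eq. (S9) therefore occurs at $\bar\varepsilon=\varepsilon_*+O(1/L)$. There $\pi/\omega=\Lambda(\varepsilon_*)+O(1/L)$, which proves Eq. (8).

Equation (9) follows from $\psi(\frac14)=-\gamma-3\ln2-\frac\pi2$ and $\psi(\frac34)=-\gamma-3\ln2+\frac\pi2$.

### Damping and long-time variance

Let $D=0$ and $x=\varepsilon/2$. The series for $\psi$ gives

$$
d(\varepsilon)=\frac12\sum_{a=\kappa,\tilde\kappa}\ \sum_{k\ge0}\frac{x^2}{(k+a)[(k+a)^2+x^2]}.
$$

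Hence $d$ is even, nonnegative and of logarithmic growth. Its derivative is bounded and vanishes only at $0$, where

$$
d''(0)=\tfrac14[\zeta(3,\kappa)+\zeta(3,\tilde\kappa)]=14\zeta(3)+\chi\pi^3/2 .
$$

For $\sigma\le L$, the remainder in Eq. (6) is negligible. Put $\omega_0=\pi/\Lambda_0$. A transition of frequency $\omega$ contributes to $\mathcal A$ the two terms

$$
A_{mm'}\,e^{i(\pm\omega-\omega_0)\tau}\,\frac{\sin[(\omega\mp\omega_0)\Lambda_0]}{(\omega\mp\omega_0)\Lambda_0},\qquad\omega\Lambda_0=\pi l\Big[1+\frac{d(\xi)}{\Lambda(\xi)}\Big].
$$

Except for the upper sign at $l=1$, the fraction is at most $C[d(\varepsilon_m)+d(\varepsilon_{m'})]/L$ in modulus. By Eq. (S8) and the Cauchy–Schwarz inequality, these terms sum to $O(1/(lL))$ for each $l$. Since $l=O(L^2)$, their total is $O(\ln L/L)$.

In the remaining terms, $\eta=\pi/2+O(1/L)$, and

$$
A_{m,m-1}=\tfrac4\pi\,\omega\,f(\varepsilon_m)f(\varepsilon_{m-1})[1+O(L^{-2})],\qquad(\omega-\omega_0)\tau=\sigma d(\xi)\,[1+O(d(\xi)/L)].
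$$

The fraction is $1+O(d(\xi)^2/L^2)$. These terms form a Riemann sum for $\frac4\pi F(\sigma)$ with step $\omega=O(1/L)$. The derivative of the integrand is $O((1+\sigma)e^{-c|\varepsilon|})$, so the error is $O((1+\sigma)/L)$. This proves Eq. (10). Stationary phase at $\varepsilon=0$ gives Eq. (11).

For Eq. (12), take $n_0=0$ and use the exact frequencies, so that no error grows with time. Up to a uniform $O(1/N)$, $z$ is a finite cosine sum. Its variance is half the sum of the squared amplitudes, after amplitudes of equal frequency have been added.

Since $\Lambda\le\Lambda_0$, only transitions with $l=1$ have frequencies below $3\omega_0/2$. All of these have $A_{m,m-1}>0$, because $f>0$ and $0<\eta<\pi$. Coinciding frequencies can therefore only increase the variance, up to errors of order $R^K/N$.

Keeping the transitions with $|\bar\varepsilon|\le b$ and using Eq. (S9), we find

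$$
\overline{(z-\bar z)^2}\ \ge\ \frac{8}{\pi\Lambda_0}\Big[\int_{-b}^{b}W^2d\varepsilon-o(1)\Big]
$$

for every fixed $b$. Letting $b\to\infty$ proves Eq. (12). At $\phi=\pi/2$, Barnes' first lemma gives $\int|\Gamma(\frac14+ix)|^4dx=2\pi^3$, and hence $\int W^2d\varepsilon=\frac12$.
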